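\documentclass[a4paper,11pt]{article}

\usepackage[version=3]{mhchem}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Linear elimination of species by reduction\\ to unbranched networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast species are often removed from a model of a reaction network by replacing
their concentrations with steady state values. S\'aez, Wiuf and Feliu showed
that, for a linearly eliminable set of species, the resulting ordinary
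differential equations (ODEs) again come from a reaction network, whose new
reactions correspond to cycles of a graph.

We give a simpler proof of their theorem in its full generality. The identity
behind it is linear in the labels of the edges that leave any one node. It may
therefore be checked on graphs with a single edge leaving each node, where it is
immediate. No bijection between families of subgraphs is needed. The same
identity yields the steady state formula for the fast species, so the entire
reduction is obtained without the Matrix-Tree theorem or any other quoted result.
\end{abstract}

\section{Introduction}\label{intro}

An enzymatic mechanism is usually summarised by a few overall reactions between
substrates and products. Their rates are found by holding the different forms of
the enzyme at steady state. King and Altman \cite{KA} expressed this steady state
through spanning trees, and Feliu and Wiuf \cite{FW} extended the formula to sets
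of noninteracting species in general networks.

S\'aez, Wiuf and Feliu \cite{SWF} determined the network that is left after such
an elimination. Its new reactions are obtained by adding up original reactions
along cycles of a graph on the eliminated species. Their proof matches spanning
trees with spanning subgraphs that have exactly one cycle. The same matching
underlies Hill's theory of cycle fluxes \cite{Hill66,Hill89} and the tree-cycle
identity of Li and Shuai \cite{LS}.

Here we replace the matching by linearity, a device borrowed from a known proof
of the Matrix-Tree theorem \cite[Section 5.14]{Gri}. Linearity reduces the
problem to \emph{unbranched} graphs, in which each eliminated species is consumed
by exactly one reaction. An unbranched graph has at most one spanning tree with a
given root and at most one cycle through a given edge, so there is nothing left
to match.

As an example, take an enzyme $E$ with a competitive inhibitor $I$ and
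mass-action kinetics:
\[
E+S\ce{<=>[k_1][k_2]} Y \ce{->[k_3]} E+P,\qquad E+I\ce{<=>[k_4][k_5]} W.
\]
Let $r_i$ be the reaction with rate constant $k_i$. We eliminate $E,Y,W$, whose
total amount is $T$. The graph on these species has one edge per reaction:
\[
E\xrightarrow{k_1x_S}Y,\quad Y\xrightarrow{k_2}E,\quad Y\xrightarrow{k_3}E,\quad
E\xrightarrow{k_4x_I}W,\quad W\xrightarrow{k_5}E.
\]
There are four ways of keeping one outgoing edge at each node:
\[
\begin{array}{c|c|c|c}
\text{edges kept}&\text{product of labels}&\text{cycle}&\text{net conversion}\\
\hline
r_1,r_2,r_5&k_1k_2k_5x_S&r_1,r_2&\text{none}\\
r_1,r_3,r_5&k_1k_3k_5x_S&r_1,r_3&S\to P\\
r_4,r_2,r_5&k_2k_4k_5x_I&r_4,r_5&\text{none}\\
r_4,r_3,r_5&k_3k_4k_5x_I&r_4,r_5&\text{none}
\end{array}
\]
Up to a common factor $q(x)$, the full mechanism at steady state is the sum of
these four, each turning its cycle at the rate in the second column. Hence the
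reduced network is $S\to P$, with the familiar rate
\[
q(x)\,k_1k_3k_5x_S,\qquad
q(x)=\frac{T}{(k_2+k_3)(k_5+k_4x_I)+k_1k_5x_S}.
\]

The paper is organised as follows. Section~\ref{prelim} fixes notation and states
the only lemma. Section~\ref{elimination} describes the elimination, and
Section~\ref{reduction} states the main theorem of \cite{SWF}
(Theorem~\ref{rednet}). Section~\ref{previous} compares our argument with earlier
ones. All proofs are in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

The definitions in this and the next two sections follow \cite{SWF}.

\paragraph{\bf Multidigraphs, spanning trees and cycles.}
Let $\cG=(\cN,\cE)$ be a finite multidigraph, not necessarily connected. Parallel
edges and self-edges are allowed. An edge $e$ has a source $s(e)$, a target
$t(e)$ and a real label $\pi(e)$. The label of a set of edges is the product of
the labels of its elements. A node $M$ \textbf{leads to} $N$ if there is a
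directed path, possibly of length zero, from $M$ to $N$. A \textbf{cycle} is the
edge set of a closed directed path of positive length without repeated nodes. In
particular, a self-edge is a cycle.

A \textbf{spanning tree rooted at} $N$ is a set of edges, none leaving $N$ and
exactly one leaving each other node, along which every node leads to
$N$.\footnote{In \cite{SWF} it is a spanning subgraph, connected and acyclic as
an undirected graph, in which $N$ is the only node without outgoing edges. The
notions agree. Such a subgraph has $|\cN|-1$ edges, hence one leaving each node
other than $N$, and by acyclicity every walk along them ends at $N$. Conversely,
a connected spanning subgraph with $|\cN|-1$ edges is acyclic.}
We write $\Theta(N)$ for the set of these trees and put
\[
Z(N)=\sum_{\tau\in\Theta(N)}\pi(\tau).
\]
In each cycle $\sigma$ choose an arbitrary edge $e_\sigma$, and put
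\[
\Gamma(\sigma)=\{\tau\cup e_\sigma \mid \tau\in\Theta(s(e_\sigma)),\
\sigma\setminus e_\sigma\subseteq\tau\},\qquad
\Pi(\sigma)=\sum_{\gamma\in\Gamma(\sigma)}\pi(\gamma).
\]
All statements below are proven for every choice of the edges $e_\sigma$. The
following is Hill's cycle flux identity.

\begin{lemma}[Cycle identity]\label{cycle}
For every edge $e$ of $\cG$,
\begin{equation}\label{eq:cycle}
\pi(e)\,Z(s(e))=\sum_{\sigma\ni e}\Pi(\sigma),
\end{equation}
where the sum is over the cycles that contain $e$.
\end{lemma}

\paragraph{\bf Reaction networks.}
A \textbf{reaction network} on a set $\cS$ of $n$ species is a finite set $\cR$
of reactions $r\colon y_r\to y'_r$, with reactant $y_r$ and product
$y'_r\neq y_r$ in $\R^n_{\ge0}$. Different reactions may have the same reactant
and product. Given nonnegative \textbf{rate functions} $\kappa_r$ of the
concentrations, the \textbf{associated ODE system} has right-hand side
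\[
g=\sum_{r\in\cR}\kappa_r\,(y'_r-y_r).
\]
The strict positivity of rates assumed in \cite{SWF} will not be used.

\section{Elimination of variables}\label{elimination}

Let $\cU=\{U_1,\dots,U_m\}\subseteq\cS$ be the species to be eliminated. Denote
their concentrations by $u\in\R^m_{\ge0}$, and those of the other $p=n-m$ species
by $x\in\Omega$, where $\R^p_{>0}\subseteq\Omega\subseteq\R^p_{\ge0}$. Thus
$(\dot x,\dot u)=g(x,u)$. Let $\zeta\colon\R^n\to\R^p$ be the projection that
forgets the coordinates in $\cU$, and let $\cR_\cU$ be the set of reactions that
involve a species of $\cU$.

The set $\cU$ is \textbf{noninteracting} if each reactant and each product
involves at most one species of $\cU$, and does so with coefficient $1$. For
$r\in\cR_\cU$ we then let $s(r)$ and $t(r)$ be the species of $\cU$ in $y_r$ and
$y'_r$ respectively, using the symbol $*$ when there is none. Write $u_N$ for the
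concentration of $N\in\cU$ and set $u_*=1$. The rate functions are
\textbf{$\cU$-linear} if
\begin{equation}\label{eq:linear}
\kappa_r(x,u)=v_r(x)\,u_{s(r)}\qquad\text{for all }r\in\cR_\cU,
\end{equation}
for some functions $v_r\colon\Omega\to\R_{\ge0}$.

The \textbf{multidigraph $\cG_\cU$} has the reactions $r\in\cR_\cU$ as edges,
with source $s(r)$, target $t(r)$ and label $\pi(r)=v_r(x)$. Its nodes are the
species in $\cU$, together with $*$ if some edge meets it. We write $\cH(N)$,
$\cH(r)$ and $\cH(\sigma)$ for the connected component containing a node, an edge
or a cycle. For $\cG_\cU$, the objects $\Theta,Z,\Gamma,\Pi$ are always formed
within that component.

\begin{definition}
The set $\cU$ is \textbf{linearly eliminable} if
\begin{enumerate}[(i)]
\item it is noninteracting and the rate functions are $\cU$-linear;
\item each component of $\cG_\cU$ has a rooted spanning tree, which can be taken
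with root $*$ if $*$ belongs to the component.
\end{enumerate}
\end{definition}

Fix a total amount $T_\cH\ge0$ for each component $\cH$ without $*$, and define
\[
q_\cH(x)=\frac{T_\cH}{\sum_{N\in\cH}Z(N)}\quad\text{if }*\notin\cH,
\qquad\qquad
q_\cH(x)=\frac{1}{Z(*)}\quad\text{if }*\in\cH.
\]
Let $\widetilde\Omega\subseteq\Omega$ be the set where none of the denominators
vanishes. For $x\in\widetilde\Omega$ and every node $N$, put
\begin{equation}\label{eq:phi}
\varphi_N(x)=q_{\cH(N)}(x)\,Z(N),
\end{equation}
and let $\varphi(x)=(\varphi_N(x))_{N\in\cU}$. Note that $\varphi_*(x)=1=u_*$.

The next result is due to Feliu and Wiuf. It explains why $\varphi$ is the right
function to substitute for $u$, and we reprove it to keep the paper
self-contained.

\begin{theorem}[Elimination \cite{FW}]\label{elim}
Let $\cU$ be linearly eliminable and $x\in\widetilde\Omega$. Then $u=\varphi(x)$
is the only solution in $\R^m_{\ge0}$ of
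\[
\dot u=0,\qquad \sum_{N\in\cH}u_N=T_\cH\quad
\text{for each component }\cH\text{ without }*.
\]
\end{theorem}

\section{Reduced reaction network}\label{reduction}

For a cycle $\sigma$ of $\cG_\cU$, let
\[
y_\sigma=\sum_{r\in\sigma}\zeta(y_r),\qquad
y'_\sigma=\sum_{r\in\sigma}\zeta(y'_r).
\]
Let $\Delta$ be the set of cycles with $y_\sigma\ne y'_\sigma$ and
$\Gamma(\sigma)\neq\emptyset$.

\begin{definition}\label{defrednet}
The \textbf{reduced reaction network} has species set $\cS\setminus\cU$ and the
following reactions, with rate functions defined on $\widetilde\Omega$:
\begin{enumerate}[(i)]
\item for each $r\in\cR\setminus\cR_\cU$, a reaction $\zeta(y_r)\to\zeta(y'_r)$
with rate $\kappa_r(x,\varphi(x))$;
\item for each $\sigma\in\Delta$, a reaction $y_\sigma\to y'_\sigma$ with rate
$q_{\cH(\sigma)}(x)\,\Pi(\sigma)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Reduced reaction network \cite{SWF}]\label{rednet}
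Let $\cU$ be linearly eliminable. Then
\[
\dot x=\zeta\big(g(x,\varphi(x))\big),\qquad x\in\widetilde\Omega,
\]
is the ODE system associated with the reduced reaction network.
\end{theorem}

As in \cite{SWF}, the graph $\cG_\cU$ may have several components, parallel edges
and self-edges. Its components need not be strongly connected, and $x$ may lie on
the boundary of the orthant.

\section{Relation to previous work}\label{previous}

None of the three statements is new. Lemma~\ref{cycle} goes back to Hill
\cite{Hill66,Hill89}. Summed against arbitrary weights on the edges, it is the
identity of Li and Shuai \cite[Theorem 2.2]{LS}. It also occurs in
\cite[Subsection 7.1]{SWF}, in the discussion of the Horiuti-Temkin equation. Our
contribution is the proof.

\paragraph{\bf Proofs by unicyclic subgraphs.}
The simplest earlier proof that we know is the one shared by \cite{Hill66},
\cite{LS} and \cite[Subsection 9.3]{SWF}. It has three steps:
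\begin{enumerate}[(a)]
\item a spanning tree together with an edge leaving its root has exactly one
cycle, and that cycle contains the added edge;
\item deleting any edge of that cycle gives a spanning tree rooted at the source
of the deleted edge, so that $\Gamma(\sigma)$ does not depend on $e_\sigma$;
\item these operations define a bijection between the pairs $(e,\tau)$ with
$\tau\in\Theta(s(e))$ and the triples $(\sigma,e,\gamma)$ with $e\in\sigma$ and
$\gamma\in\Gamma(\sigma)$, along which the sums are rearranged.
\end{enumerate}
That argument is already elementary, and ours concerns the same monomials. The
simplification is that we evaluate their coefficients instead of pairing them.
Step (c) disappears, and we never ask how many cycles a subgraph has. In place of
(a) and (b) we use three facts that are immediate from the definitions: a walk in
an unbranched graph is determined by its start, the nodes of a cycle lead to each
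other, and an edge whose target leads to its source lies on a cycle.

\paragraph{\bf Linearity and determinants.}
Reduction to one outgoing edge per node is used to prove the Matrix-Tree theorem
in \cite[Section 5.14]{Gri}, where a determinant must still be computed in the
reduced case. Cycle fluxes also have a probabilistic and determinantal derivation
\cite{JQQ}. Qiu and Ge \cite{QG} quote the cycle decomposition and observe that
each term of $\Pi(\sigma)$ has exactly one edge leaving each node. They use this
to study the response of the fluxes to a rescaling of rates. We have not seen the
observation used to prove Lemma~\ref{cycle} or Theorem~\ref{rednet}.

\paragraph{\bf The steady state formula.}
In \cite{SWF}, Theorem~\ref{elim} is imported from \cite{FW}, where it rests on
the Matrix-Tree theorem, and a further lemma transfers it from digraphs to
multidigraphs. Here it follows from Lemma~\ref{cycle}. The existence part is then
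in essence the argument of Ventcel and Freidlin for the Markov chain tree theorem
(see \cite[Section 3]{PT}), and the uniqueness part is the standard minimum
principle for Markov chains.

\section{Proofs}\label{proofs}

Subsections~\ref{pf:prelim} and~\ref{pf:rednet} form the complete proof of
Theorem~\ref{rednet}. They do not use Subsection~\ref{pf:elim}.

\subsection{Preliminaries}\label{pf:prelim}

Call a set of edges \textbf{unbranched} if exactly one of its elements leaves
each node of $\cG$.

\begin{proof}[Proof of Lemma~\ref{cycle}: \textbf{Cycle identity}]
Treat the labels as independent variables. A spanning tree together with an edge
leaving its root is unbranched, so both sides of \eqref{eq:cycle} are sums of
monomials $\pi(\gamma)$ with $\gamma$ unbranched and $e\in\gamma$. No unbranched
set contains another. Hence the coefficient of $\pi(\gamma)$ is found by setting
the labels in $\gamma$ to $1$ and all others to $0$, which turns each side into
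the corresponding side for the graph $(\cN,\gamma)$. We may therefore assume that
$\cE$ is unbranched and that all labels are $1$.

Now the only candidate for a spanning tree rooted at $N$ is the set of all edges
not leaving $N$. For $N=s(e_\sigma)$ this set contains
$\sigma\setminus e_\sigma$. Thus
\[
Z(N)=\begin{cases}1&\text{if every node leads to }N,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad \Pi(\sigma)=Z(s(e_\sigma)).
\]
If $e$ lies on no cycle, then $t(e)$ does not lead to $s(e)$, and both sides of
\eqref{eq:cycle} are $0$. If $e$ lies on a cycle $\sigma$, then it lies on no
other, since the walk starting with $e$ is forced. In this case \eqref{eq:cycle}
reads $Z(s(e))=Z(s(e_\sigma))$, which holds because $s(e)$ and $s(e_\sigma)$ lead
to each other.
\end{proof}

\begin{remark}
The values just found say that $\Gamma(\sigma)$ consists of the unbranched sets
that contain $\sigma$ and along which every node leads to $\sigma$. So
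$\Gamma(\sigma)$ is independent of $e_\sigma$, as stated in \cite{SWF}. We do not
need this fact.
\end{remark}

\subsection{Elimination of variables}\label{pf:elim}

\begin{proof}[Proof of Theorem~\ref{elim}: \textbf{Elimination}]
The equations for different components involve different coordinates of $u$, so
we fix a component $\cH$. Call a vector $w=(w_N)_{N\in\cH}$ \emph{balanced} if
\begin{equation}\label{eq:balance}
\sum_{t(r)=N}\pi(r)\,w_{s(r)}=\sum_{s(r)=N}\pi(r)\,w_{s(r)}
\qquad\text{for all }N\in\cH.
\end{equation}
By \eqref{eq:linear}, the equation at $N\in\cU$ for $w=u$ is $\dot u_N=0$. The
equation at $*$ follows from the others, because the two sides have the same sum
over all $N$. Hence $\dot u=0$ on $\cH$ if and only if $u$ is balanced.

The vector $Z$ is balanced: by Lemma~\ref{cycle}, both sides of
\eqref{eq:balance} equal the sum of $\Pi(\sigma)$ over the cycles through $N$. So
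$q_\cH(x)Z$ is nonnegative and balanced. By the definition of $q_\cH$, it is the
only multiple of $Z$ with the required normalisation, namely $u_*=1$ if
$*\in\cH$ and $\sum_{N\in\cH}u_N=T_\cH$ otherwise.

It remains to see that every balanced $u\ge0$ is a multiple of $Z$. Since
$x\in\widetilde\Omega$, some $Z(N)$ is positive. Among the nodes with $Z(N)>0$,
let $N_0$ minimise $u_N/Z(N)$, and let $\lambda$ be the minimum. Then
$w=u-\lambda Z$ is nonnegative and balanced, and $w_{N_0}=0$. By
\eqref{eq:balance}, if $w$ vanishes at the target of an edge with positive label,
then it vanishes at the source. As $Z(N_0)>0$, every node leads to $N_0$ along
such edges. Hence $w=0$.
\end{proof}

\subsection{Reduced network}\label{pf:rednet}

\begin{proof}[Proof of Theorem~\ref{rednet}: \textbf{Reduced reaction network}]
Let $x\in\widetilde\Omega$ and $r\in\cR_\cU$. By \eqref{eq:linear},
\eqref{eq:phi} and Lemma~\ref{cycle} applied to $\cH(r)$,
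\[
\kappa_r(x,\varphi(x))=q_{\cH(r)}(x)\,\pi(r)\,Z(s(r))
=\sum_{\sigma\ni r}q_{\cH(\sigma)}(x)\,\Pi(\sigma).
\]
Inserting this into the definition of $g$ gives
\[
\zeta\big(g(x,\varphi(x))\big)
=\sum_{r\notin\cR_\cU}\kappa_r(x,\varphi(x))\,\zeta(y'_r-y_r)
+\sum_{\sigma}q_{\cH(\sigma)}(x)\,\Pi(\sigma)\,(y'_\sigma-y_\sigma).
\]
A cycle outside $\Delta$ has $y'_\sigma=y_\sigma$ or $\Pi(\sigma)=0$, and so
contributes nothing. The remaining terms are those of the reactions in
Definition~\ref{defrednet}.
\end{proof}

\end{document}
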